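\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip,hyperref}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\bad}{\mathcal{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ric}{Ric}

\title[Polynomial Mass Bounds on the Singular Set]{Polynomial Mass Bounds on the Singular Set of Minimal Hypersurfaces with Bounded Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

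\begin{document}

\begin{abstract}
We prove that the singular set of a minimal hypersurface of finite index is controlled polynomially by its area. If $V$ is a codimension one stationary integral $n$-varifold with mass at most $\Lambda$, index $I$, and $\Hm^{n-1}$-null singular set, then the $(n-7)$-dimensional Minkowski content of its singular set is at most $C\Lambda^K(1+I)^{7/n}$, where $K$ depends only on $n$. This answers, up to the value of $K$, a question of N.~Aiex, S.~McCurdy, and P.~Minter. It also gives a polynomial bound for the singular sets along the min-max spectrum. The main new ingredient is a sheeting theorem for stable hypersurfaces which is linear in the mass, and which assumes neither a mass bound nor any smallness.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with how the size of the singular set of a finite index minimal hypersurface depends on its area. Aiex, McCurdy, and Minter (\cite{AMM}) bounded the tubular neighbourhoods of the singular set by the index times a constant depending on the mass, and they asked what that dependence is. We show that it is polynomial. Our estimates apply to the larger set
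$$\bad_r(V):=\sing(V)\cup\{x\in\reg(V):|A(x)|>r^{-1}\},$$
where $A$ is the second fundamental form. In Euclidean space they read as follows:

\begin{thmx}\label{thm:A}
For each $n\geq7$ there are constants $C=C(n)$ and $K=K(n)$ with the following property. Let $\Lambda\geq1$, and let $V$ be a stationary integral $n$-varifold in $B_2^{n+1}$ with: \textnormal{(i)} $\|V\|(B_2)\leq\Lambda$; \textnormal{(ii)} $I:=\ind(\reg(V))<\infty$; and \textnormal{(iii)} $\Hm^{n-1}(\sing(V))=0$. Then for all $0<r\leq1/2$,
$$\Hm^{n+1}\left(B_r(\bad_r(V))\cap B_{1/2}\right)\leq C\Lambda^K(1+I)^{7/n}\,r^8;$$
$$\|V\|\left(B_r(\bad_r(V))\cap B_{1/2}\right)\leq C\Lambda^K(1+I)^{7/n}\,r^7.$$
In particular, the upper $(n-7)$-dimensional Minkowski content and the $\Hm^{n-7}$-measure of $\sing(V)\cap B_{1/2}$ are at most $C\Lambda^K(1+I)^{7/n}$.
\end{thmx}

The same exponent serves for every closed ambient manifold:

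\begin{thmx}\label{thm:B}
Let $n\geq7$, let $(N^{n+1},g)$ be a closed Riemannian manifold, and let $\Lambda\geq1$. Suppose $V$ is a stationary integral $n$-varifold in $N$ with $\|V\|(N)\leq\Lambda$ which obeys \textnormal{(ii)} and \textnormal{(iii)}. Then for all $0<r\leq1/2$,
$$r^{-8}\,\Hm^{n+1}\left(B^N_r(\bad_r(V))\right)+r^{-7}\,\|V\|\left(B^N_r(\bad_r(V))\right)\leq C\Lambda^K(1+I)^{7/n},$$
where $C=C(N,g)$ and $K=K(n)$. In particular, $\Hm^{n-7}(\sing(V))\leq C\Lambda^K(1+I)^{7/n}$.
\end{thmx}

Both theorems also hold for two-sided \emph{immersed} hypersurfaces, in the sense of Definition \ref{def:hyp}.

We note two consequences of Theorem \ref{thm:B}. First, when $n\geq8$, Young's inequality gives
$$\Hm^{n-7}(\sing(V))\leq C\left(I+\Lambda^{Kn/(n-7)}\right),$$
and here the coefficient of the index does not depend on the area. Second, the $p$-parameter Allen--Cahn min-max construction produces a varifold $V_p$ as in Theorem \ref{thm:B}, with mass at most $Cp^{1/(n+1)}$ and index at most $p$ (\cite[Theorems 3 and 4]{GG}, \cite[Theorem A]{Gas}). The mass of $V_p$ tends to infinity, so earlier estimates give no rate of growth for $\Hm^{n-7}(\sing(V_p))$. Theorem \ref{thm:B} bounds it by a power of $p$.

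For area minimisers of bounded mass, tubular estimates with an arbitrarily small loss in the exponent are due to Cheeger--Naber (\cite{CN}), and the sharp exponent is due to Naber--Valtorta (\cite{NV2}). Song (\cite{Song}) proved that $\Hm^{n-7}(\sing(V))\leq C_\Lambda(1+I)^{7/n}$. The tubular estimates of \cite{AMM} hold for $n\geq8$, with $C_\Lambda(1+I)$ on the right. In all of these works the constant comes from compactness of a class of hypersurfaces with bounded mass, and we are not aware of any previous explicit bound for its growth. The situation is different when $n\leq6$. There, the stable Bernstein theorem, recently completed by Hong--Li--Wang (\cite{HLW}), gives curvature estimates with no area bound at all.

Some growth in $\Lambda$ is unavoidable. Let $\mathbf C$ be the product of the Simons cone with $\R^{n-7}$. For $\mathbf C$ taken with multiplicity $m$, the left side of the second estimate in Theorem \ref{thm:A} is at least $cmr^7$. A union of $m$ generic small translates of $\mathbf C$ is a stable immersion, and for it the left side of the first estimate is at least $cmr^8$ when $r$ is small. In these cases the optimal constant therefore lies between $c\Lambda$ and $C\Lambda^K$. We do not determine the optimal $K$. In particular, we leave open whether one can take $K=1$, and whether the first estimate needs the mass at all when $V$ is embedded.

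To obtain a polynomial bound we divide the varifold by its mass, so that each step of the Naber--Valtorta induction lowers the density by a fixed \emph{factor}. The difficulty is that a small proportion of the sheets becomes invisible after this normalisation, and those sheets may carry the whole singular set. The known sheeting theorems (\cite{SS}, \cite{Wic}, \cite{Bel}, \cite{MX}) require the total excess to be small, and so do not apply. We use the following replacement:

\begin{thmx}\label{thm:C}
For each $n\geq7$ there are $\gamma=\gamma(n)\in(0,1)$ and $C=C(n)$ with the following property. Let $V$ be a stationary integral $n$-varifold in $B_2^{n+1}$ with stable regular part and $\Hm^{n-1}(\sing(V))=0$. Then in $B_\gamma$ we have $V=V_0+V_1$, where $V_0$ is a locally finite sum of smooth properly embedded minimal hypersurfaces with $|A|\leq\gamma^{-1}$, and $V_1$ is a stationary integral varifold with
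$$\|V_1\|(B_\gamma)\leq C\int_{B_2}|A|^2\,d\|V\|.$$
\end{thmx}

Theorem \ref{thm:C} rests on the fact that a stable hypersurface has no thin necks, whatever its mass (Proposition \ref{prop:neck}). The proof of this fact localises the Bochner argument of Schoen--Yau (\cite{SY}) and Cao--Shen--Zhu (\cite{CSZ}) by an iteration of De Giorgi type. A different iteration of this type was applied to stable hypersurfaces by Bellettini (\cite{Bel}). Section \ref{sec:sym} adapts Simons' argument (\cite{Sim}) to limits of unbounded mass. In Section \ref{sec:est} we use the discrete Reifenberg theorem and the $L^2$ approximation argument of Naber--Valtorta (\cite{NV1}, \cite{NV2}). In place of their inductive covering we study a nearly extremal configuration, in the spirit of Logunov's polynomial bound for nodal sets (\cite{Log}). The passage from stability to bounded index in Section \ref{sec:index} is a variant of the arguments in \cite{Song} and \cite{AMM}.

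\section{Preliminaries}\label{sec:prelim}

We fix $n\geq7$ and set $k:=n-7$. By Nash's theorem, every closed Riemannian $(n+1)$-manifold embeds isometrically in $\R^D$ for some $D=D(n)$. We write $B_r(x)$ for the open ball in $\R^D$, $B_r:=B_r(0)$, and $B_r(S)$ for the open $r$-neighbourhood of a set $S$. The letters $C,c$ denote positive constants depending only on $n$; further dependence is shown by a subscript.

Our ambient space is a properly embedded submanifold $N^{n+1}\subset\R^D$ whose second fundamental form $\mathrm B$ obeys
$$|\mathrm B|\leq\kappa,\qquad|\nabla\mathrm B|\leq\kappa^2,\qquad\text{where }\kappa\leq1/2.$$
Rescaling $B_r(x)$ to $B_1$ replaces $\kappa$ by $\kappa r$. For Theorems \ref{thm:A} and \ref{thm:C} one takes $N=\R^{n+1}$ and $\kappa=0$.

\begin{definition}\label{def:hyp}
Let $U\subset\R^D$ be open. A \emph{minimal hypersurface} in $U$ is a proper minimal immersion of an $n$-manifold $M$ into $(N\cap U)\setminus Z$, where $Z\subset U$ is relatively closed and $\Hm^{n-5}(Z)=0$. We require the associated varifold $\mathbf v(M)$ to have locally finite mass in $U$ and to be stationary in $N\cap U$.

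We call $M$ \emph{stable} in an open set $U'\subset U$ if $M\cap U'$ has a continuous unit normal $\nu$ in $N$ and
$$\int\left(|A|^2+\Ric_N(\nu,\nu)\right)\phi^2\leq\int|\nabla\phi|^2\qquad\text{for all }\phi\in C^1_c(M\cap U').$$
\end{definition}

Here $M\cap U'$ denotes the preimage of $U'$ in $M$. Unless a measure is indicated, integrals are over $M$ with respect to area. We write $|F|$ for the area of $F\subset M$, and $\|M\|$ for the weight measure of $\mathbf v(M)$. The position vector is $z$. The tangential and normal parts in $\R^D$ of a vector $v$ are $v^\top$ and $v^\perp$. The mean curvature $H$ of $M$ in $\R^D$ obeys $|H|\leq n\kappa$.

\textbf{Remark:} Let $V$ be as in Theorem \ref{thm:A}, \ref{thm:B} or \ref{thm:C}. Then $V$ is locally stable (\cite[Section 2]{AMM}), and so $\dim_\Hm\sing(V)\leq n-7$ by Wickramasekera's theorem (\cite{Wic}). Hence $V=\mathbf v(M)$, where $Z=\sing(V)$ and $M$ is $\reg(V)$ with each component repeated according to its multiplicity. Moreover, $M$ is two-sided in every topological ball of $N$. Thus $M$ fails to be stable in at most $\ind(\reg(V))$ pairwise disjoint open sets, if each of them lies in such a ball. This is all that we use about the index.

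We work with the density ratio
$$\Theta_M(x,r):=a_n\,e^{n\kappa r}r^{-n}\int\left(1-r^{-2}|z-x|^2\right)_+^2,$$
where $a_n$ is chosen so that the limit as $r\downarrow0$ is the usual density.

\begin{lemma}\label{lem:mono}
Let $M$ be a minimal hypersurface in $B_r(x)$, where $r\leq64$. Then:
\begin{enumerate}
\item[\textnormal{(a)}] $\Theta_M(x,\cdot)$ is non-decreasing, it is at least $1$ if $x\in\spt\|M\|$, and
$$cr^{-n}\|M\|(B_{r/2}(x))\leq\Theta_M(x,r)\leq Cr^{-n}\|M\|(B_r(x));$$
\item[\textnormal{(b)}] $\int_{B_{r/4}(x)}|(z-x)^\perp|^2\leq Cr^{n+2}\left(\Theta_M(x,r)-\Theta_M(x,r/2)\right)$;
\item[\textnormal{(c)}] if $M$ is defined near $\overline B_r(x)$, then $|D_x\Theta_M(x,r)|\leq Cr^{-n-2}\int_{B_r(x)}|(z-x)^\perp|+n\kappa\,\Theta_M(x,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi:=(1-r^{-2}|z-x|^2)_+^2$. The first variation formula for the vector field $\phi\,(z-x)$ gives
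$$\partial_r\Theta_M(x,r)\geq4a_nr^{-n-3}\int\left(1-r^{-2}|z-x|^2\right)_+|(z-x)^\perp|^2.$$
This proves (a) and (b). For (c), differentiate under the integral and use $\int(D\phi)^\top=-\int\phi H$.
\end{proof}

A compact subset of $Z$ can be covered by finitely many balls $B_{r_i}(z_i)$ with $\sum r_i^{n-5}$ as small as we like. Let $\zeta$ be a Lipschitz function with values in $[0,1]$ which vanishes on these balls, equals $1$ outside $\bigcup B_{2r_i}(z_i)$, and obeys $|D\zeta|\leq\max_ir_i^{-1}1_{B_{2r_i}(z_i)}$. By Lemma \ref{lem:mono}(a), along a sequence of such coverings,
\begin{equation}\label{E:cut}
\zeta\to1\ \text{ a.e.}\qquad\text{and}\qquad\int|\nabla\zeta|^5\leq C_M\sum r_i^{n-5}\to0.
\end{equation}
In particular, any union of components of $M\cap U'$ is again a minimal hypersurface in $U'$.

Write $W_0(U')$ for the closure of $C_c^1(M\cap U')$ in $W^{1,2}$. By \eqref{E:cut}, it contains every bounded $W^{1,2}$ function which vanishes outside a compact subset of $U'$. We have
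\begin{equation}\label{E:sob}
\|\phi\|_{L^2}+\|\phi\|_{L^{2n/(n-2)}}\leq C\|\nabla\phi\|_{L^2}\qquad\text{for all }\phi\in W_0(B_1).
\end{equation}
The bound on the first term comes from the first variation formula for $\phi^2z$. The bound on the second then follows from the Michael--Simon inequality (\cite{MS}). Note that $C$ does not depend on the mass.

\begin{definition}\label{def:bad}
Let $s>0$ and let $M$ be a minimal hypersurface in $U$. We write $\bad_s(M)$ for the set of points of $\spt\|M\|$ which have no neighbourhood in which $\mathbf v(M)$ is a finite sum of smooth properly embedded hypersurfaces with $|A|\leq s^{-1}$.

For $U'\subset U$ open, a component of $M\cap U'$ is an \emph{$s$-sheet} if its varifold is that of a smooth properly embedded hypersurface of $N\cap U'$ with multiplicity one and $|A|\leq s^{-1}$. We write $M^s(U')$ for what remains of $M\cap U'$ after all $s$-sheets are removed.
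\end{definition}

By Lemma \ref{lem:mono}(a), the $s$-sheets form a locally finite family. Together with the constancy theorem, this gives
\begin{equation}\label{E:discard}
\bad_s(M)\cap U'\subset\bad_s(M^s(U')),\qquad M^{s'}(U'')\subset M^s(U')\quad\text{if }U''\subset U'\text{ and }s'\leq s.
\end{equation}
For the varifolds of Theorems \ref{thm:A} and \ref{thm:B} we have $\bad_s(V)\subset\bad_s(M)$. Indeed, by the maximum principle, two distinct smooth minimal hypersurfaces which meet must cross along a set of positive $\Hm^{n-1}$-measure, and (iii) excludes this.

\subsection{Integral estimates for stable hypersurfaces}
Suppose $M$ is stable in $B_1$, and set $q:=4+n^{-1/2}<5$. The estimate of Schoen--Simon--Yau (\cite[Theorem 1]{SSY}) states that $\int|A|^q\phi^q\leq C\int(|\nabla\phi|^q+\phi^q)$ for $0\leq\phi\in C^1_c(M\cap B_1)$. By \eqref{E:cut}, $|A|^q$ is therefore locally integrable in $B_1$, and
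\begin{equation}\label{E:SSY}
\int_{B_{7/8}}|A|^q\leq C\|M\|(B_1).
\end{equation}
Simons' identity gives $\frac12\Delta|A|^2\geq|\nabla A|^2-|A|^4-C\kappa(1+|A|^2)$. Hence, for $\phi\in C^1_c(B_1)$,
\begin{equation}\label{E:gradA}
\int\phi^2|\nabla A|^2\leq C\int\left(\phi^2(|A|^4+\kappa)+|A|^2|\nabla\phi|^2\right).
\end{equation}
Now let $w:=(|A|^2+\vartheta)^{1/2}$ with $\vartheta>0$. Testing stability with $w\phi$ and using Simons' identity, we obtain
\begin{equation}\label{E:kato}
\int\phi^2\left(|\nabla A|^2-|\nabla w|^2\right)\leq\int w^2|\nabla\phi|^2+C\kappa\int\phi^2(1+w^2).
\end{equation}
Both inequalities are first proved with $\phi\zeta$ in place of $\phi$. The resulting errors are controlled by $\int\phi^2w^2|\nabla\zeta|^2$, which tends to $0$ by \eqref{E:cut} and H\"older's inequality.

\section{A Linear Sheeting Theorem}\label{sec:sheet}

In this section we prove Theorem \ref{thm:C}. We begin by showing that if a stable hypersurface can be cut in two at small cost, then it is already disconnected.

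\begin{proposition}[No thin necks]\label{prop:neck}
There is $\eps_0=\eps_0(n)>0$ such that the following holds. Let $M$ be stable in $B_1$, and let $f:M\cap B_1\to[0,1]$ be a locally Lipschitz function with
$$y:=\int_{B_1}|\nabla f|^2+|\{0<f<1\}|\leq\eps_0.$$
Then there is a union $M'$ of components of $M\cap B_{1/2}$ such that $|\{f\neq1_{M'}\}\cap B_{1/2}|\leq Cy$.
\end{proposition}

\begin{proof}
Set $R_j:=\frac12+2^{-j-2}$ and $M_j:=M\cap B_{R_j}$. Starting from $f_0:=f|_{M_0}$, we construct functions $f_j:M_j\to[0,1]$, and we put
$$y_j:=\int_{M_j}|\nabla f_j|^2+|\{0<f_j<1\}|.$$
Suppose $f_j$ has been constructed and $y_j\leq1$. Let $h$ minimise the Dirichlet energy in $f_j+W_0(B_{R_j})$. Then $h$ is smooth and harmonic on $M_j$, $0\leq h\leq1$, and both $\int|\nabla h|^2$ and $\int|\nabla(h-f_j)|^2$ are at most $y_j$. By \eqref{E:sob}, the set
$$X:=\{0<f_j<1\}\cup\{|h-f_j|\geq1/8\}$$
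has $|X|\leq Cy_j$. On $M_{j+1}$ define $f_{j+1}:=\min\{1,\max\{0,2h-\frac12\}\}$. Then $f_{j+1}=f_j$ outside $X$, and $\{\frac18\leq h\leq\frac78\}\subset X$.

Fix $\eta\in C^1_c(B_{R_j})$ with $0\leq\eta\leq1$, $\eta=1$ on $B_{R_{j+1}}$, and $|D\eta|\leq C2^j$. Let $\chi$ be a fixed Lipschitz function which equals $1$ on $[\frac14,\frac34]$ and vanishes outside $[\frac18,\frac78]$. Applying \eqref{E:sob} to $\chi(h)\eta$ gives
\begin{equation}\label{E:neck1}
|\{0<f_{j+1}<1\}|\leq\left(C4^jy_j\right)^{n/(n-2)}.
\end{equation}

Next let $v:=|\nabla h|$. The Gauss equation gives $\Ric_M\geq-|A|^2-C$. Since $h$ is harmonic, $|\nabla^2h|^2\geq\frac n{n-1}|\nabla v|^2$. Bochner's formula therefore yields
$$v\Delta v+(|A|^2+C)v^2\geq\tfrac1{n-1}|\nabla v|^2$$
in the weak sense. Testing stability with $v\phi$, we find that for Lipschitz $\phi$ with compact support in $M_j$,
$$\int\phi^2|\nabla v|^2\leq C\int v^2\left(|\nabla\phi|^2+\phi^2\right).$$
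We take $\phi=\eta\zeta$, with $\zeta$ as in \eqref{E:cut}. Caccioppoli's inequality for the bounded harmonic function $h$ gives $\int_{B_{2r_i}(z_i)}v^2\leq C_Mr_i^{n-2}$. Hence $\int v^2|\nabla\zeta|^2\leq C_M\sum r_i^{n-4}\to0$. By \eqref{E:sob} and Fatou's lemma, $\|v\eta\|_{L^{2n/(n-2)}}^2\leq C4^jy_j$. Since $\nabla f_{j+1}=0$ outside $X$, H\"older's inequality gives
\begin{equation}\label{E:neck2}
\int_{M_{j+1}}|\nabla f_{j+1}|^2\leq4\int_Xv^2\eta^2\leq C|X|^{2/n}4^jy_j.
\end{equation}

Together, \eqref{E:neck1} and \eqref{E:neck2} show that $y_{j+1}\leq C_0^{j+1}y_j^{1+2/n}$ for some $C_0=C_0(n)\geq2$. If $\eps_0$ is small, induction gives $y_j\leq C_0^{-nj/2}y$ for all $j$. Since $|\{f_{j+1}\neq f_j\}|\leq Cy_j$, the functions $f_j$ converge in $L^2(M\cap B_{1/2})$ to a function which agrees with $f$ outside a set of area at most $Cy$. The limit has zero gradient and takes only the values $0$ and $1$. It is therefore the indicator function of a union of components.
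\end{proof}

We now apply this to detach the sheets of $M$ one at a time.

\begin{proposition}\label{prop:sheet}
There is $\gamma=\gamma(n)\in(0,1/8)$ such that, if $\kappa\leq\gamma$ and $M$ is stable in $B_1$, then
$$|M^\gamma(B_\gamma)|\leq C\int_{B_1}\left(|A|^2+|\nabla A|^2\right).$$
\end{proposition}

\begin{proof}
We use small constants $\delta\gg\eps_1\gg\gamma$, depending only on $n$ and chosen in this order.

Cover $Z\cap\overline B_{3/4}$ by balls $B_{r_i}(z_i)$ as in \eqref{E:cut}. Choose $\zeta_i$ with $0\leq\zeta_i\leq1$ and $|D\zeta_i|\leq r_i^{-1}$, equal to $1$ on $B_{2r_i}(z_i)$ and to $0$ outside $B_{3r_i}(z_i)$. Set
$$G:=|A|+\max_ir_i^{-1}\zeta_i.$$
The second term contributes at most $C_M\sum r_i^{n-4}$ to $\int(G^2+|\nabla G|^2)$. Fix also a finite $\delta$-dense set of $n$-dimensional subspaces of $\R^D$, where the distance between subspaces is that between their orthogonal projections.

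Let $x\in M\cap B_\gamma$ lie outside $\bigcup B_{2r_i}(z_i)$. Choose $P$ from the finite set with $|T_xM-P|<\delta$. The projection $\pi_P$ is a local diffeomorphism on the part of $M$ where $|T_zM-P|<1/2$. For a unit vector $\omega\in P$, let $t\mapsto u_x(t\omega)$ be the lift to this part of $M$ of the ray $t\mapsto\pi_Px+t\omega$, starting at $x$. Define
$$F(t\omega):=\int_0^tG(u_x(t'\omega))\,dt'.$$
The tangent plane of $M$ turns at a rate at most $C(|A|+\kappa)$. So as long as $t<1/4$ and $F<\delta$, we have $|T_zM-P|\leq C\delta$ along the lift. The lift also stays in $B_{3/4}$, and it cannot cross any of the shells $B_{2r_i}(z_i)\setminus B_{r_i}(z_i)$. It thus stays in a compact subset of $M$ and can be continued. Hence $u_x$ is defined on the open star-shaped set
$$\Omega:=\{v\in P:|v|<1/4,\ F(v)<\delta\},$$
and it maps $\Omega$ diffeomorphically onto an open subset of $M$ which is a graph with slope at most $C\delta$. Set
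$$\mathcal E_\omega:=\int_{\{t>0\,:\,t\omega\in\Omega\}}\left(G^2+|\nabla G|^2\right)(u_x(t\omega))\,dt,\qquad\mathcal E(x):=\int_{S^{n-1}}\mathcal E_\omega\,d\omega.$$
For fixed $P$, $t$ and $\omega$, the map $x\mapsto u_x(t\omega)$ is injective, because lifts can be reversed. In the local coordinates $\pi_P$ it is a translation, so it distorts area by a bounded factor. By Fubini's theorem,
\begin{equation}\label{E:avg}
\int\mathcal E(x)\,dx\leq C\int_{B_1}\left(G^2+|\nabla G|^2\right).
\end{equation}

We claim that if $\mathcal E(x)\leq\eps_1$, then $x$ lies on a $\gamma$-sheet of $M\cap B_\gamma$. Writing $F(v)=|v|\int_0^1G(u_x(tv))\,dt$ and using the Cauchy--Schwarz inequality, we have almost everywhere on $\Omega$
$$F(t\omega)^2\leq\mathcal E_\omega,\qquad|DF(t\omega)|^2\leq Ct^{-1}\mathcal E_\omega.$$
Let $\psi$ equal $1$ on $[0,\delta/4]$, equal $0$ on $[\delta/2,\infty)$, and be linear in between. Define $f:=\psi\circ F\circ u_x^{-1}$ on $u_x(\Omega)$, and $f:=0$ elsewhere. Since $\{F\leq\delta/2,\ |v|\leq1/5\}$ is compact in $\Omega$, the function $f$ is locally Lipschitz on $M\cap B_{1/8}(x)$. The set of directions $\omega$ along which $F$ reaches $\delta/4$ has measure at most $16\delta^{-2}\eps_1$. It follows that
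$$\int_{B_{1/8}(x)}|\nabla f|^2+|\{0<f<1\}\cap B_{1/8}(x)|\leq C\delta^{-2}\eps_1.$$
Proposition \ref{prop:neck}, applied in $B_{1/8}(x)$, gives a union $M'$ of components of $M\cap B_{1/16}(x)$ such that $f=1_{M'}$ outside a set of area at most $C\delta^{-2}\eps_1$.

The lifted segments $\{u_x(t\omega):0\leq t<1/40\}$ in the remaining directions form a connected subset of $M\cap B_{1/16}(x)$. This subset contains $x$ and has area at least $c$, and $f=1$ on it. Hence $x\in M'$ if $\eps_1$ is small. On the other hand, $\{f>0\}$ lies in a single graph, so
$$|M'|\leq(1+C\delta)\,\omega_n16^{-n}+C\delta^{-2}\eps_1,$$
where $\omega_n$ is the volume of the unit $n$-ball. Allard's theorem (\cite{All}) and the Schauder estimates now show that in $B_{2\gamma}(x)$ the varifold $\mathbf v(M')$ is a smooth embedded hypersurface with multiplicity one and $|A|\leq\gamma^{-1}$. Since $B_\gamma\subset B_{2\gamma}(x)$, the claim follows.

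Thus $M^\gamma(B_\gamma)$ is contained in $\{\mathcal E>\eps_1\}\cup\bigcup B_{2r_i}(z_i)$. We conclude by using \eqref{E:avg} and letting $\sum r_i^{n-5}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
When $\kappa=0$ we have $|\nabla w|^2\leq|\nabla|A||^2\leq\frac n{n+2}|\nabla A|^2$ (\cite{SSY}). Letting $\vartheta\downarrow0$ in \eqref{E:kato}, rescaled to $B_2$, gives $\int_{B_1}|\nabla A|^2\leq C\int_{B_2}|A|^2$. Now take $V_1:=\mathbf v(M^\gamma(B_\gamma))$ and apply Proposition \ref{prop:sheet}.
\end{proof}

\section{Quantitative Symmetry at Large Mass}\label{sec:sym}

For a subspace $L\subset\R^D$ with orthonormal basis $\ell_i$, define the \emph{tilt} $\tau_L:=\sum_i|\ell_i^\perp|^2$ on $M$. In this section we show that small tilt in $n-6$ directions forces the density to drop by a definite factor, once the sheets have been removed. The first step is a form of Simons' theorem in which all errors are measured relative to the mass.

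\begin{lemma}\label{lem:flat}
For every $\eps>0$ there is $\delta=\delta(n,\eps)>0$ such that the following holds. Let $\kappa\leq\delta$, let $M$ be stable in $B_1$ with $\|M\|(B_1)\leq E$, and let $\dim L=n-6$. Then
$$\int_{B_1}\left(|z^\perp|^2+\tau_L\right)\leq\delta E\quad\Longrightarrow\quad\int_{B_{1/4}}\left(|A|^2+|\nabla A|^2\right)\leq\eps E.$$
\end{lemma}

\begin{proof}
Suppose this fails for a sequence $M_j,E_j$ with $\delta_j\to0$. After rotating, we may assume that $L$ is fixed. Let $\mu_j$ be the area measure of $M_j$ divided by $E_j$. All norms below are taken with respect to $\mu_j$. By \eqref{E:SSY} and \eqref{E:gradA}, $A$ is bounded in $L^q$ and $\nabla A$ is bounded in $L^2$ on $B_{3/4}$. These bounds and \eqref{E:cut} justify the integrations by parts below across $Z$.

\emph{Step 1: the symmetries pass to $A$ and $\nabla A$.} Let $Y$ be either the position vector, in which case put $a:=1$, or a constant unit vector in $L$, in which case put $a:=0$. Set $\psi:=Y\cdot\nu$ and $\alpha:=A(Y^\top,\cdot)$. Differentiating, and using the Codazzi equation in the last identity, we find
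\begin{gather*}
d\psi=-\alpha+O(\kappa),\qquad\nabla Y^\top=a\,\mathrm{Id}+\psi A+O(\kappa),\\
\nabla\alpha=\nabla_{Y^\top}A+aA+\psi A^2+O(\kappa(1+|A|)).
\end{gather*}
We have $|\psi|\leq1$ and $\psi\to0$ in $L^2$. Since $q>4$, it follows that $\psi A^2\to0$ in $L^2(B_{3/4})$. The tensor $\nabla_{Y^\top}A+aA$ is symmetric and trace free. Hence $d\alpha$ and $\dv\alpha$ tend to $0$ in $L^2(B_{3/4})$.

For $\eta\in C^1_c(B_{3/4})$,
$$\int\eta^2|\alpha|^2\,d\mu_j=\int\psi\dv(\eta^2\alpha)\,d\mu_j+o(1)\to0.$$
So $\alpha\to0$ locally in $L^2$, and by interpolation also in $L^4$. Now use the Weitzenb\"ock formula
$$\int|\nabla(\eta\alpha)|^2\,d\mu_j=\int\left(|d(\eta\alpha)|^2+|\dv(\eta\alpha)|^2-\eta^2\Ric_M(\alpha,\alpha)\right)d\mu_j$$
together with $|\Ric_M|\leq C(1+|A|^2)$. This gives $\nabla\alpha\to0$ locally in $L^2$. In conclusion,
\begin{equation}\label{E:sym}
A(Y^\top,\cdot)\to0\quad\text{and}\quad\nabla_{Y^\top}A+aA\to0\qquad\text{in }L^2(B_{1/2}).
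\end{equation}

\emph{Step 2: the limit of $|A|^2\mu_j$ is homogeneous.} Regard $A$ and $\nabla A$ as tensors on $\R^D$ which vanish in normal directions. Push the restriction of $\mu_j$ to $B_{1/2}$ forward by the map $(z,T_zM,A,\nabla A)$. The resulting measures are tight, so a subsequence converges to a measure $m$. Since $|A|^2$ is uniformly integrable, $|A|^2\mu_j$ converges on $B_{1/2}$ to the projection $\sigma$ of $|A|^2m$.

For $\phi\in C^1_c(B_{1/2})$, expand the identity $\int\dv(\phi|A|^2Y^\top)\,d\mu_j=0$ and use \eqref{E:sym}. In the limit,
$$\int\left(Y\cdot D\phi+(n-2)a\phi\right)d\sigma=0.$$
Thus $\sigma$ extends to a measure on $\R^D$ which is homogeneous of degree $n-2$ and invariant under translations along $L$. It is therefore the product of Lebesgue measure on $L$ and a measure $\sigma'$ on $L^\perp$ which is homogeneous of degree $4$. Write $\sigma'(B_t)=bt^4$, where $b\geq0$.

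\emph{Step 3: $b=0$.} Let $\varrho:=\dist(z,L)$, and let $e:=D\varrho$ where $\varrho>0$. At $m$-almost every point with $\varrho>0$, the plane $T$ contains $z$ and $L$, and hence $e$. At such points $\nabla A$ is totally symmetric, and by \eqref{E:sym},
$$Ae=0,\qquad\nabla_eA=-A/\varrho.$$
So $A$ is orthogonal to the space of tensors $e\otimes v+v\otimes e$. The projection of a symmetric tensor $S$ onto this space has squared norm $2|Se|^2-S(e,e)^2$. Applying this to each $\nabla_iA$, we get
$$|\nabla A|^2-\sum_i\frac{\langle A,\nabla_iA\rangle^2}{|A|^2+\vartheta}\geq2|\nabla_eA|^2-|(\nabla_eA)e|^2=\frac{2|A|^2}{\varrho^2}.$$
The left side is a non-negative continuous function of $(A,\nabla A)$, and on $M_j$ it equals $|\nabla A|^2-|\nabla w|^2$. We may therefore let $j\to\infty$ in \eqref{E:kato}, and then let $\vartheta\downarrow0$. This gives
$$2\int\varrho^{-2}\phi^2\,d\sigma\leq\int|D\phi|^2\,d\sigma$$
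for $\phi\in C^1_c(B_{1/2}\setminus L)$, and by scaling for all $\phi\in C^1_c(\R^D\setminus L)$.

Take $\phi$ to be $\varrho^{-1}\xi(\log\varrho)$ times a slowly varying cut-off along $L$. If $b>0$, we obtain
$$2\int_\R\xi^2\leq\int_\R(\xi'-\xi)^2=\int_\R\left(\xi^2+\xi'^2\right)\qquad\text{for all }\xi\in C^1_c(\R),$$
which is false. Hence $\sigma=0$.

So $A\to0$ in $L^2(B_{1/3})$, and by interpolation in $L^4(B_{1/3})$. By \eqref{E:gradA}, $\nabla A\to0$ in $L^2(B_{1/4})$. This contradicts the choice of the $M_j$.
\end{proof}

\begin{lemma}[Density drop]\label{lem:drop}
There are $\delta_0,c_0\in(0,1/2)$, depending only on $n$, such that the following holds. Suppose $\kappa r\leq\delta_0$, $M$ is stable in $B_r(x)$, and $\dim L=k+1$. If
$$\Theta_M(x,r)\leq E\qquad\text{and}\qquad\int_{B_r(x)}\tau_L\leq\delta_0Er^n,$$
then $M':=M^{c_0r}(B_{c_0r}(x))$ obeys $\Theta_{M'}(x,c_0r)\leq(1-\delta_0)E$.
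\end{lemma}

\begin{proof}
Rescale so that $x=0$ and $r=1$, and put $c_0:=\gamma/16$. If $\Theta_M(0,1/2)\leq(1-\delta_0)E$, the conclusion follows from monotonicity.

Otherwise, Lemma \ref{lem:mono} gives $\int_{B_{1/4}}|z^\perp|^2\leq C\delta_0E$ and $\|M\|(B_{1/4})\leq CE$. Given $\eps>0$, if $\delta_0$ is small enough then Lemma \ref{lem:flat}, applied in $B_{1/4}$, gives $\int_{B_{1/16}}(|A|^2+|\nabla A|^2)\leq\eps E$. Proposition \ref{prop:sheet}, applied in $B_{1/16}$, then gives $|M'|\leq C\eps E$. For a suitable $\eps=\eps(n)$, this implies $\Theta_{M'}(0,c_0)\leq E/2$.
\end{proof}

\section{Singular set estimates}\label{sec:est}

In this section we count the points of $\bad_s(M)$ when $M$ is stable. For a finite measure $\tilde\mu$ on $\R^D$, set
$$\beta(y,t)^2:=\inf_Lt^{-k-2}\int_{\overline B_t(y)}\dist(y',L)^2\,d\tilde\mu(y'),$$
where the infimum is over affine $k$-planes $L$. We use the discrete Reifenberg theorem in the following form.

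\begin{theorem}[{\cite[Theorem 3.4]{NV1}}]\label{thm:reif}
There are $\delta_R,C_R>0$, depending only on $D$, such that the following holds. Let $B_{\rho_j/2}(x_j)$ be finitely many disjoint balls, all contained in a ball of radius $2r_0$, and let $\tilde\mu:=\sum\rho_j^k\delta_{x_j}$. If
$$\int_{\overline B_r(x)}\int_0^r\beta(y,t)^2\,\frac{dt}t\,d\tilde\mu(y)\leq\delta_Rr^k\qquad\text{for all }x\in\R^D\text{ and }r>0,$$
then $\sum\rho_j^k\leq C_Rr_0^k$.
\end{theorem}

When $k=0$ this is elementary, since the hypothesis then allows only one ball.

Fix $s\in(0,1]$ and an ambient manifold $N$ with $\kappa\leq\delta_0$.

\begin{definition}
A \emph{configuration} $(M,S,r,E)$ consists of numbers $r\in[s,1]$ and $E>0$, a minimal hypersurface $M$ in some open set, and an $s$-separated set $S\subset\bad_s(M)$ of diameter at most $r$. We require that for every $x\in S$, $M$ is defined and stable in $B_{64r}(x)$, and $\Theta_M(x,64r)\leq E$. Given $K\geq1$, we set
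$$\bA:=\sup\frac{\#S}{E^K(r/s)^k},$$
where the supremum is over all configurations.
\end{definition}

We always have $\#S\leq C(r/s)^D$, and $S$ is empty if $E<1$. Hence $\bA<\infty$. Our goal is a bound on $\bA$ which does not depend on $s$. The next lemma improves the defining inequality for $\bA$ by a factor which is \emph{linear} in the tilt. It is this linearity that allows us to sum over scales.

\begin{lemma}\label{lem:linear}
There are $K_0,C_1,\lambda_0>0$, depending only on $n$, such that the following holds for every $K\geq K_0$. Let $(M,S,r,E)$ be a configuration with $r\geq C_1E^{K_0}s$. For $z\in B_r(S)$ let $L(z)$ be a $(k+1)$-dimensional subspace, depending continuously on $z$, with $|L(z)-L(z')|\leq\lambda_0$ for all $z,z'$. Then
$$\#S\leq C_1\bA E^{K-1}(r/s)^k\,r^{-n}\int_{B_r(S)}\tau_{L(z)}.$$
\end{lemma}

\begin{proof}
Put $c_1:=c_0/66$. Choose $Q=Q(n)$ so that any set of diameter at most $r$ can be partitioned into at most $Q$ sets of diameter at most $c_1r$. Take $C_1:=\max\{4/\delta_0,1/c_1\}$, and take $K_0$ so large that
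\begin{equation}\label{E:K0}
Qc_1^{-7}(1-\delta_0)^{K_0-1}\leq1.
\end{equation}
We argue by induction on the least integer $j\geq0$ with $E<(1-\delta_0)^{-j}$. If $j=0$ then $S$ is empty, so we may assume $E\geq1$. Write $\mathcal T$ for the integral in the statement. If $\mathcal T\geq\frac14\delta_0Er^n$, the conclusion follows from the definition of $\bA$.

Suppose instead that $\mathcal T<\frac14\delta_0Er^n$. If $\lambda_0$ is small, then for every $x\in S$,
$$\int_{B_r(x)}\tau_{L(x)}\leq2\mathcal T+C\lambda_0^2Er^n\leq\delta_0Er^n.$$
So Lemma \ref{lem:drop} applies at each $x\in S$.

Partition $S$ into at most $Q$ sets $S'$ of diameter at most $r':=c_1r\geq s$. For each of them, choose $x'\in S'$ and let $M'':=M^s(B_{65r'}(x'))$. For $x\in S'$ we have
$$B_{64r'}(x)\subset B_{65r'}(x')\subset B_{c_0r}(x).$$
By \eqref{E:discard}, Lemma \ref{lem:drop} and monotonicity, $(M'',S',r',(1-\delta_0)E)$ is a configuration. It satisfies the hypotheses of the lemma, because \eqref{E:K0} implies $(1-\delta_0)^{K_0}\leq c_1$. Applying the inductive hypothesis to each $S'$, and recalling that $k-n=-7$, we get
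$$\#S\leq Qc_1^{-7}(1-\delta_0)^{K-1}\cdot C_1\bA E^{K-1}(r/s)^kr^{-n}\mathcal T.$$
By \eqref{E:K0}, this completes the induction.
\end{proof}

\begin{theorem}\label{thm:stable}
There are $\kappa_0\in(0,\delta_0]$, $K\geq DK_0$ and $C$, depending only on $n$, such that $\bA\leq C$ whenever $\kappa\leq\kappa_0$.
\end{theorem}

\begin{proof}
We will choose small constants $\eps\gg\eta\gg\eta'$, and then $\kappa_0$ and $K$, in this order and depending only on $n$. We then show that $\bA$ cannot exceed a constant determined by these choices. Take a configuration $(M,S,r_0,E)$ with $\#S\geq\frac12\bA E^K(r_0/s)^k$. Write $\Theta:=\Theta_M$ and
$$\mu:=\frac{s^k}{\bA E^K}\sum_{x\in S}\delta_x,\qquad W(y,t):=\frac{\Theta(y,64t)-\Theta(y,t)}E.$$
The definition of $\bA$, applied to subsets of $S$, gives
\begin{equation}\label{E:upper}
\mu(S)\geq\tfrac12r_0^k,\qquad\mu(F)\leq t^k\quad\text{whenever }\operatorname{diam}F\leq t\text{ and }t\geq s.
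\end{equation}
Next let $128s\leq t\leq r_0$, and split $\overline B_t(x)$ into $C$ sets of diameter at most $t/128$. The definition of $\bA$, with $(1-\eta')E$ in place of $E$, gives
\begin{equation}\label{E:dropped}
\mu\left(\{y\in\overline B_t(x):\Theta(y,t/2)\leq(1-\eta')E\}\right)\leq C(1-\eta')^Kt^k\leq\tfrac12\eps t^k.
\end{equation}
Here $K\geq DK_0$ is chosen so that the last inequality holds. Lemma \ref{lem:linear} states that
\begin{equation}\label{E:lin}
\mu(S')\leq C_1E^{-1}r^{-7}\int_{B_r(S')}\tau_{L(z)}
\end{equation}
whenever $S'\subset S$, $\operatorname{diam}S'\leq r$, $C_1E^{K_0}s\leq r\leq r_0$, and $L$ oscillates by at most $\lambda_0$. Finally, by Lemma \ref{lem:mono}(b), for $y\in S$ and $t\leq r_0$,
\begin{equation}\label{E:W}
\int_{B_{16t}(y)}|(z-y)^\perp|^2\leq CEt^{n+2}W(y,t).
\end{equation}

For $t\in[s,r_0]$, call $\overline B_t(x)$ \emph{heavy} if $\mu(\overline B_t(x))\geq\eps t^k$. Since $S$ is $s$-separated, a heavy ball has $(t/s)^D\geq c\eps\bA E^K$, and so
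$$t\geq(c\eps\bA)^{1/D}E^{K_0}s.$$
Every radius used below is at least a fixed multiple of the radius of a heavy ball. Hence, if $\bA$ is large, the lower bounds on radii in \eqref{E:upper}--\eqref{E:lin} always hold. Also, no ball of radius $s$ is heavy.

For $x\in S$, the ball $\overline B_{r_0}(x)$ is heavy. Let $\rho_x$ be the infimum of those $\rho$ for which $\overline B_t(x)$ is heavy for all $t\in[\rho,r_0]$. Then $\rho_x>s$, and
\begin{equation}\label{E:stop}
\mu(B_{\rho_x}(x))\leq\eps\rho_x^k\leq\mu(\overline B_{\rho_x}(x)).
\end{equation}
We split $S$ into
$$S_1:=\{x\in S:\Theta(x,\rho_x)\geq(1-\eta)E\},\qquad S_2:=S\setminus S_1.$$

\emph{Step 1: $\mu(S_1)\leq r_0^k/8$.} Choose points $x_j\in S_1$ successively. At each stage, take a point with the largest $\rho_j:=\rho_{x_j}$ among those not covered by the open balls $B_{\rho_i}(x_i)$ already chosen. Then the balls $B_{\rho_j}(x_j)$ cover $S_1$, and $|x_i-x_j|\geq\max\{\rho_i,\rho_j\}$ for $i\neq j$. The closed balls have bounded overlap, because two centres subtend an angle of at least $\pi/3$ at any other common point. Let $\tilde\mu:=\sum\rho_j^k\delta_{x_j}$.

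If $\overline B_t(y)$ contains at least two centres, then each of them has $\rho_j\leq2t$. By \eqref{E:stop} and \eqref{E:upper}, in this case
\begin{equation}\label{E:tilde}
\tilde\mu(\overline B_t(y))\leq C\eps^{-1}\mu(\overline B_{3t}(y))\leq C\eps^{-1}t^k.
\end{equation}

Let $y$ be a centre and let $t\leq r_0$. We have $\beta(y,t)=0$ unless $\overline B_t(y)$ contains a second centre. Suppose that it does. Then $\rho_{y'}\leq t$ for every centre $y'\in\overline B_t(y)$. In particular, $\overline B_t(y)$ is heavy. By \eqref{E:lin} with $r=\min\{2t,r_0\}$,
$$\int_{B_{3t}(y)}\tau_L\geq c\eps Et^n\qquad\text{for every subspace }L\text{ of dimension }k+1.$$
Let $\bar y$ be the barycentre of $\tilde\mu$ on $\overline B_t(y)$. Let $\lambda_1\geq\dots\geq\lambda_D$ and $v_1,\dots,v_D$ be the eigenvalues and orthonormal eigenvectors of $\int_{\overline B_t(y)}(y'-\bar y)\otimes(y'-\bar y)\,d\tilde\mu(y')$. Let $L$ be the span of $v_1,\dots,v_{k+1}$. At each $z\in M$, with $\perp$ taken at $z$,
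$$\lambda_{k+1}\tau_L\leq\sum_i\lambda_i|v_i^\perp|^2=\int_{\overline B_t(y)}|(y'-\bar y)^\perp|^2\,d\tilde\mu(y')\leq\int_{\overline B_t(y)}|(y'-z)^\perp|^2\,d\tilde\mu(y').$$
Integrate over $M\cap B_{3t}(y)$ and use \eqref{E:W}. Since $\beta(y,t)^2\leq Dt^{-k-2}\lambda_{k+1}$, we obtain
\begin{equation}\label{E:beta}
\beta(y,t)^2\leq C\eps^{-1}t^{-k}\int_{\overline B_t(y)}W(y',t)1_{\{\rho_{y'}\leq t\}}\,d\tilde\mu(y').
\end{equation}
For $y'\in S_1$, monotonicity gives $\int_{\rho_{y'}}^{r_0}W(y',t)\,dt/t\leq C\eta$. Now integrate \eqref{E:beta}, apply Fubini's theorem, and use \eqref{E:tilde} twice. For all $x$ and $r$ this gives
$$\int_{\overline B_r(x)}\int_0^{\min\{r,r_0\}}\beta(y,t)^2\,\frac{dt}t\,d\tilde\mu(y)\leq C\eps^{-3}\eta\,r^k.$$
The range $t>r_0$ obeys the same bound. Indeed, for such $t$ we have $\beta(y,t)^2=(r_0/t)^{k+2}\beta(y,r_0)^2$, and $\beta(y,r_0)^2\leq C\eps^{-2}\eta$ by \eqref{E:beta} and \eqref{E:tilde}.

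Choose $\eps:=\min\{1/2,1/(8C_R)\}$, and then $\eta$ with $C\eps^{-3}\eta\leq\delta_R$. By \eqref{E:stop} and Theorem \ref{thm:reif},
$$\mu(S_1)\leq\eps\sum\rho_j^k\leq r_0^k/8.$$

\emph{Step 2: $\mu(S_2)\leq\mu(S)/4$.} For $t\in\{2^{-j}r_0:j\geq0\}$, set
$$X_t:=\{x\in S_2:t/2<\rho_x\leq t\},\qquad P_t:=\{y\in S:\Theta(y,t/2)>(1-\eta')E\}.$$
We claim that for each $x_0\in X_t$,
\begin{equation}\label{E:claim}
\mu(X_t\cap\overline B_t(x_0))\leq C_\eta\int_{P_t\cap\overline B_t(x_0)}W(y,t)\,d\mu(y),
\end{equation}
where $C_\eta$ depends only on $n$, $\eps$ and $\eta$.

The ball $\overline B_t(x_0)$ is heavy. By \eqref{E:dropped}, the set $P:=P_t\cap\overline B_t(x_0)$ has $\mu(P)\geq\eps t^k/2$. Let $\bar w\leq\eta'$ be the $\mu$-average of $W(\cdot,t)$ over $P$. The points of $P$ with $W(y,t)\leq2\bar w$ have measure at least $\eps t^k/4$. By \eqref{E:upper}, the part of $\overline B_t(x_0)$ within distance $bt$ of an affine plane of dimension at most $k-1$ has measure at most $Cbt^k$. Taking $b=c\eps$, we can therefore choose $y_0,\dots,y_k\in P$ with $W(y_i,t)\leq2\bar w$, each at distance at least $bt$ from the affine span of its predecessors.

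Let $L_0$ be the affine span of $y_0,\dots,y_k$. Every $p\in L_0\cap B_{10t}(x_0)$ is an affine combination of the $y_i$ with coefficients bounded by $C_\eps$. Hence, by \eqref{E:W},
\begin{equation}\label{E:plane}
\int_{B_{5t}(x_0)}|(z-p)^\perp|^2\leq C_\eps\bar wEt^{n+2}\qquad\text{for all }p\in L_0\cap B_{10t}(x_0).
\end{equation}

Let $x\in X_t\cap\overline B_t(x_0)$, and let $p$ be its projection onto $L_0$. By Lemma \ref{lem:mono}(c) and \eqref{E:plane}, we have $|D\Theta(\cdot,t/2)|\leq(C_\eps\sqrt{\eta'}+C\kappa)E/t$ on the segment $[y_0,p]$. On the segment $[p,x]$ we have $|D\Theta(\cdot,t/2)|\leq CE/t$. Since $x\in S_2$ and $y_0\in P_t$, it follows that
$$(1-\eta)E>\Theta(x,t/2)\geq\left(1-\eta'-C_\eps\sqrt{\eta'}-C\kappa-Ct^{-1}\dist(x,L_0)\right)E.$$
If $\eta'$ and $\kappa_0$ are small, this forces $\dist(x,L_0)\geq\lambda t$, where $\lambda:=c\eta$.

For $z\in B_{5t}(x_0)$ with $\dist(z,L_0)\geq\lambda t/2$, let $L(z)$ be the span of $L_0-y_0$ and $z-y_0$. Let $v_1,\dots,v_k$ be an orthonormal basis of $L_0-y_0$. Then
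$$\tau_{L(z)}\leq C\lambda^{-2}\Big(t^{-2}|(z-y_0)^\perp|^2+\sum_i|v_i^\perp|^2\Big).$$
By \eqref{E:plane} with $p=y_0$ and $p=y_0+tv_i$, the integral of $\tau_{L(z)}$ over this region is at most $C_\eta\bar wEt^n$. Partition $X_t\cap\overline B_t(x_0)$ into at most $C_\eta$ sets $S'$ of diameter at most $r:=c\lambda_0\lambda t$. Each $B_r(S')$ lies in the region just described, and $L$ oscillates by at most $\lambda_0$ on it. By \eqref{E:lin},
$$\mu(X_t\cap\overline B_t(x_0))\leq C_\eta\bar wt^k.$$
Since $\mu(P)\geq\eps t^k/2$, this proves \eqref{E:claim}.

Now sum \eqref{E:claim} over a maximal $t$-separated set of points $x_0\in X_t$, and then over $t$. For fixed $y$, the sum of $W(y,t)$ over those $t$ with $y\in P_t$ telescopes and is at most $6\eta'$. Hence
$$\mu(S_2)\leq C_\eta\int\sum_tW(y,t)1_{P_t}(y)\,d\mu(y)\leq C_\eta\eta'\mu(S).$$
This is at most $\mu(S)/4$ when $\eta'$ is small.

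Steps 1 and 2 together give $\mu(S)\leq r_0^k/6$, which contradicts \eqref{E:upper}.
\end{proof}

\section{Bounded Index and Riemannian Manifolds: Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:index}

Let $K$ and $\kappa_0$ be as in Theorem \ref{thm:stable}. Both main theorems follow from the next statement.

\begin{theorem}\label{thm:count}
Let $\kappa\leq\kappa_0$, $\Lambda\geq1$ and $s\in(0,1]$. Let $M$ be a minimal hypersurface in $B_2$ with $\|M\|(B_2)\leq\Lambda$. Suppose that $M$ fails to be stable in at most $I$ members of any disjoint family of balls in $B_2$. Then every $s$-separated set $S\subset\bad_s(M)\cap B_1$ obeys
$$\#S\leq C\Lambda^{K+1}(1+I)^{7/n}s^{-k}.$$
\end{theorem}

\begin{proof}
For $x\in S$, let $\varrho(x)$ be the smallest dyadic number $t\in[s,1/2]$ such that $M$ is not stable in $B_t(x)$. If there is none, put $\varrho(x):=1$. Go through the points with $\varrho\leq1/2$ in order of increasing $\varrho$, and select $x$ whenever $B_{\varrho(x)}(x)$ is disjoint from the balls already selected. The set $F$ of selected points has $\#F\leq I$.

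Put $d(x):=\min\{\dist(x,F),1\}$. By construction $d(x)\leq2\varrho(x)$ for all $x\in S$. Hence $M$ is stable in $B_{d(x)/4}(x)$ whenever $d(x)\geq8s$.

Write $J:=1+I$. For dyadic $t\leq1$, let $S_t:=\{x\in S:t/2<d(x)\leq t\}$. We have $\Theta_M(x,1)\leq E:=C\Lambda$ for $x\in S$. So if $512s\leq512r\leq t$, every subset of $S_t$ of diameter at most $r$ gives a configuration with these values of $r$ and $E$.

The set $S_t$ can be covered by $CJ$ sets of diameter at most $t/512$. By monotonicity, it can also be covered by $C\Lambda t^{-n}$ such sets. Theorem \ref{thm:stable} then gives
\begin{equation}\label{E:layer}
\#S_t\leq C\Lambda^K\min\{J,\Lambda t^{-n}\}\,(t/s)^k\qquad\text{for }t\geq512s.
\end{equation}
In the same way, the number of points of $S$ with $d(x)\leq512s$ is at most
$$C\min\{J,\Lambda s^{-n}\}\leq C\Lambda^{k/n}J^{7/n}s^{-k}.$$
If $n\geq8$, then $\sum_t\min\{J,\Lambda t^{-n}\}\,t^k\leq C\Lambda^{k/n}J^{7/n}$, as one sees by splitting the sum at $t=(\Lambda/J)^{1/n}$. This proves the theorem for $n\geq8$.

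Now let $n=7$, so that $k=0$. Put $t_*:=C_*\Lambda^{K_0}s$, where $C_*=C_*(n)$ is large. Since $S$ is $s$-separated, at most $CJ\Lambda^{DK_0}\leq CJ\Lambda^K$ of its points have $d(x)\leq t_*$. By \eqref{E:layer}, the layers with $t>t_*$ and $t\geq1/8$ contribute at most $CJ\Lambda^K$.

Consider a layer with $t_*<t\leq1/16$, and the points in it whose nearest point of $F$ is a given $x'$. Partition them into at most $C$ sets of diameter at most $r:=ct$. If $c$ is small, the $r$-neighbourhood of each set lies in $B_{2t}(x')\setminus B_{t/4}(x')$, and on it the line field $L(z):=\R(z-x')$ oscillates by at most $\lambda_0$. By Lemma \ref{lem:linear}, Theorem \ref{thm:stable} and Lemma \ref{lem:mono}(b), the number of these points is at most
$$C\Lambda^{K-1}t^{-n-2}\int_{B_{2t}(x')}|(z-x')^\perp|^2\leq C\Lambda^{K-1}\left(\Theta_M(x',8t)-\Theta_M(x',4t)\right).$$
The sum over $t$ telescopes and is at most $C\Lambda^K$. Summing over $x'\in F$ completes the proof.
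\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $M$ be as in the remark after Definition \ref{def:hyp}. Apply Theorem \ref{thm:count} with $s=r$ to a maximal $r$-separated set $S\subset\bad_r(M)\cap B_1$. The balls $B_{2r}(x)$, $x\in S$, cover $B_r(\bad_r(V))\cap B_{1/2}$. Each of them meets $\R^{n+1}$ in a set of volume at most $Cr^{n+1}$, and by monotonicity each has $\|V\|$-measure at most $C\Lambda r^n$. This proves both estimates, with $K+2$ in place of $K$. The same balls cover $\sing(V)\cap B_{1/2}$, so letting $r\downarrow0$ gives the bounds on the Minkowski content and the Hausdorff measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Embed $N$ isometrically in $\R^D$. Dilate it by a factor depending only on $(N,g)$, so that $\kappa\leq\kappa_0$ and so that every ball of radius $2$ meets $N$ inside a topological ball of $N$. Cover $N$ by finitely many unit balls, apply Theorem \ref{thm:count} about each of them, and conclude as in the previous proof. The dilation and the number of balls affect only the constant $C$. The exponent of $\Lambda$ is unchanged.
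\end{proof}

\textbf{Remark:} Embeddedness was used only to verify the hypotheses of Theorem \ref{thm:count}. The two proofs above therefore apply to every two-sided hypersurface as in Definition \ref{def:hyp} whose index is at most $I$, with $\bad_r(M)$ in place of $\bad_r(V)$.

\end{document}
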